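\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb{C}}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bv{\mathbf{v}}
\newcommand\one{\mathbf{1}}
\newcommand\calA{\mathcal{A}}
\newcommand\calK{\mathcal{K}}
\newcommand\calM{\mathcal{M}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calS{\mathcal{S}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fh{\mathfrak{h}}
\newcommand\ch{\mathrm{ch}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\Av{\mathrm{Av}}
\newcommand\ext{{\textstyle\bigwedge}}

\title[The chromatic symmetric homology module]{The chromatic symmetric homology module is a complete graph invariant}
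\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sazdanovi\'c and Yip lifted the chromatic symmetric function of a graph to a bigraded homology of $\fS_n$-modules. We show that this homology has natural multiplicative structures, and that with them it is a complete invariant. The homology of a tree is an algebra, namely the Koszul homology of a Stanley--Reisner ring, and this algebra determines the tree. This is a categorified form of Stanley's tree conjecture. The homology of an arbitrary graph carries a space of commuting operators, and the resulting module determines the graph, even when the operators are known only up to linear substitution. The operators come from an equivariant version of the theory, which recovers the chromatic quasisymmetric function of a natural unit interval graph.
\end{abstract}
\maketitle
\parskip=5pt

\section{Introduction}\label{sec.intro}
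Throughout, $G$ is a simple graph with vertex set $\{1,\ldots,n\}$ and edge set $E$. A colouring of the vertices by positive integers is {\em proper} if the two ends of each edge receive different colours.

\begin{defn}[\cite{St}]
The {\em chromatic symmetric function} is $X_G=\sum_\gamma z_{\gamma(1)}\cdots z_{\gamma(n)}$, summed over the proper colourings $\gamma$ of $G$.
\end{defn}

Two graphs on five vertices already have the same function $X_G$, and Stanley asked whether this can happen for two non-isomorphic trees. It does not happen among trees with at most $29$ vertices~\cite{HJ}, spiders~\cite{MMW}, caterpillars~\cite{LS}, or trees of diameter at most five~\cite{GOT}. The general case is open; see~\cite{OT} for a recent reduction. Complete refinements of $X_G$ are known for labelled graphs~\cite{GS} and for rooted trees~\cite{LW}.

Following the pattern of Khovanov homology, Sazdanovi\'c and Yip~\cite{SY} built a bigraded $\fS_n$-module $H_*(G)=\bigoplus H_{i,j}(G)$ whose Euler characteristic is $X_G$. They hoped that it would bear on the question about trees and on the chromatic quasisymmetric function of Shareshian and Wachs~\cite{SW}. Chandler, Sazdanovi\'c, Stella and Yip~\cite{CSSY} showed that $H_*(G)$ separates some graphs that $X_G$ does not. Later work concerns planarity~\cite{CM}, deletion and contraction~\cite{Ci}, and stars~\cite{Pi}. We know of no earlier categorification of $X_G$ that has been shown to separate all trees.

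Much of the strength of a homology theory lies in its products. For instance, Khovanov homology is a module over a ring with one generator for each link component. Hedden and Ni~\cite{HN} proved that this module detects unlinks, which the Jones polynomial fails to do. Here we find the corresponding structures on $H_*(G)$ and show that they determine $G$.

Section~\ref{sec.construction} realizes the complex of~\cite{SY} as the specialization of a complex of modules over a polynomial ring. This produces a space $\fh(G)$ of commuting $\fS_n$-equivariant operators on $H_*(G)$. Section~\ref{sec.algebra} shows that for a tree $T$, the module $H_*(T)\otimes\sgn$ is a graded-commutative algebra $\calA(T)$.

Section~\ref{sec.complete} contains the two main results.
\begin{itemize}
\item {\em Two trees are isomorphic if and only if their algebras $\calA(T)$ are isomorphic as bigraded algebras with $\fS_n$-action} (Theorem~\ref{thm.trees}).
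\item {\em Two graphs are isomorphic if and only if some isomorphism of bigraded $\fS_n$-modules $H_*(G)\to H_*(G')$ conjugates $\fh(G)$ onto $\fh(G')$} (Theorem~\ref{thm.graphs}).
\end{itemize}
Neither invariant comes with a labelling, a root, or a preferred basis, so the work lies in finding the edges inside it. Both proofs need the multiplicative structure. We do not prove that $X_T$, or the Frobenius series of $H_*(T)$, determines $T$.

In Section~\ref{sec.quasi} we recover the chromatic quasisymmetric function of a natural unit interval graph from the equivariant complex. Section~\ref{sec.examples} has examples.

The constructions borrow from toric topology. The equivariant complex is modelled on the Atiyah--Bredon sequence~\cite{Br}, and its degree zero cohomology is the module of splines of~\cite{Ty,Le}. The simplicial complex in Section~\ref{sec.algebra} is the Coxeter-like complex of Babson and Reiner~\cite{BR}, and we compute its Koszul homology with Ishida's complex~\cite{Is}. Face rings were used in a related way for stars in~\cite{AB}.

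\subsection{Preliminaries}\label{subsec.prelim}
We write $\calS^\lambda$ for the Specht modules over $\bbC$, $\ch$ for the Frobenius characteristic, and $p_k$ for the power sums. Give $\bbC^n$ its standard basis $\epsilon_v$ and bilinear form. For $\xi\in\bbC^n$, let $\iota_\xi$ be contraction with $\xi$ on the exterior algebra $\ext\bbC^n$.

Order the edges of $G$ and orient them arbitrarily. For an edge $e$ from $v$ to $v'$, put $\alpha_e=\epsilon_v-\epsilon_{v'}$. Two distinct edges {\em meet} if they share a vertex. The matrix
$$C=(c_{ef}),\qquad c_{ef}=\langle\alpha_e,\alpha_f\rangle,$$
is positive semidefinite. Its entries are $2$ if $e=f$, $\pm1$ if $e$ and $f$ meet, and $0$ otherwise.

For $F\subseteq E$, let $V_F$ be the span of the $\alpha_e$ with $e\in F$. Let $U_F=V_F^\perp$, and let $\pi_F$ be the orthogonal projection onto $\ext V_F$. Let $\fS_F$ be the Young subgroup that preserves each component of the spanning subgraph $F$. It acts trivially on $U_F$. Since $\ext^j\calS^{(b-1,1)}\cong\calS^{(b-j,1^j)}$, the sign character of $\fS_F$ occurs in $\ext V_F$ exactly once, as the top exterior power.

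For a tree $T$, let $A_e$ be the vertex set of the component of $T-e$ containing the tail of $e$. Let $\varpi_e$ be the projection of the indicator vector $\one_{A_e}$ to the sum-zero space $V_E$. Then
\begin{equation}\label{eqn.dual}
\langle\varpi_e,\alpha_f\rangle=\delta_{ef},\qquad C^{-1}=\big(\langle\varpi_e,\varpi_f\rangle\big).
\end{equation}
No entry of $C^{-1}$ is zero. Indeed, for $e\ne f$ we may reorient so that $A_e$ and $A_f$ are disjoint, and then the entry is $-|A_e||A_f|/n$.

We use two known facts. First, connected graphs with isomorphic line graphs are isomorphic, except for $K_3$ and $K_{1,3}$~\cite{Wh}. Second, graphs with at most five vertices are determined by $X_G$, except for one pair~\cite[\S2]{St}. This pair consists of the {\em bowtie}, which is two triangles sharing a vertex, and the {\em kite}, which is $K_4$ minus an edge with a pendant edge attached at a vertex of degree two.

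\section{The construction}\label{sec.construction}
\subsection{The chain complex}
For $F\subseteq E$, let
$$\calM_F=\{\phi:\fS_n\to\ext V_F\mid \phi(w\tau)=\tau^{-1}\phi(w)\hbox{ for }\tau\in\fS_F\},\qquad (s\phi)(w)=\phi(s^{-1}w).$$
This is the graded module $\mathrm{Ind}_{\fS_F}^{\fS_n}\ext V_F$ that~\cite{SY} assigns to $F$. For $e\in F$, the per-edge map $\calM_F\to\calM_{F-e}$ of~\cite{SY} corresponds under Frobenius reciprocity to the projection $\ext V_F\to\ext V_{F-e}$. So it is the map $\phi\mapsto\pi_{F-e}\phi$.

The differential $d$ is the sum of these maps, each with the sign $(-1)^k$, where $k$ counts the edges of $F$ before $e$. Any other choice of signs that makes the squares anticommute gives an isomorphic complex. The homology at $|F|=i$, in exterior degree $j$, is $H_{i,j}(G)$. By~\cite{SY},
$$X_G=\sum_{i,j}(-1)^{i+j}\ch\, H_{i,j}(G).$$

The invariant form $\sum_w\langle\phi(w),\phi'(w)\rangle$ is nondegenerate on each $\calM_F$. For $F\subset F'$, the transpose of the map $\calM_{F'}\to\calM_F$ is the average
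\begin{equation}\label{eqn.av}
(\Av_{F'}\phi)(w)=\frac1{|\fS_{F'}|}\sum_{\tau\in\fS_{F'}}\tau\,\phi(w\tau).
\end{equation}
Introduce anticommuting symbols $\eta_e$, and let $\eta_F$ be their ordered product over $F$. The dual complex is $\bigoplus_F\eta_F\calM_F$, with differential
\begin{equation}\label{eqn.delta}
\delta(\eta_F\phi)=\sum_{e\notin F}\eta_e\eta_F\,\Av_{F+e}\phi .
\end{equation}
Its cohomology $H^{i,j}(G)$ is dual to $H_{i,j}(G)$.

\subsection{The equivariant complex}
Let $R=\bbC[x_1,\ldots,x_n]$, with one variable for each vertex, and write $x_\xi=\sum_v\xi_vx_v$. Let $R_F=R/(x_{\alpha_e}\mid e\in F)$. The group $\fS_F$ acts trivially on $R_F$. Put
$$K^F=\{\phi:\fS_n\to R_F\mid\phi(w\tau)=\phi(w)\hbox{ for }\tau\in\fS_F\},\qquad (s\phi)(w)=\phi(s^{-1}w).$$
A second polynomial ring $S=\bbC[t_1,\ldots,t_n]$ acts on $K^F$ by
$$(t_i\phi)(w)=x_{w^{-1}(i)}\,\phi(w).$$
This is well defined because $x_v=x_{\tau(v)}$ in $R_F$ for $\tau\in\fS_F$, and it satisfies $st_is^{-1}=t_{s(i)}$. Formula~\eqref{eqn.av}, with values reduced to $R_{F'}$, gives maps $K^F\to K^{F'}$. They commute with $S$ and $\fS_n$ and are compatible with composition.

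\begin{defn}
The {\em equivariant complex} of $G$ is $K(G)=\bigoplus_F\eta_FK^F$, with the differential~\eqref{eqn.delta}. Its cohomology at $|F|=i$ is the graded $S\rtimes\fS_n$-module $\bbH^i(G)$.
\end{defn}

To set the $t_i$ to zero in the derived sense, form the Koszul complex $\calK(G)=K(G)\otimes\ext\bbC^n$. Its differential is $\delta+\partial$, where $\partial=\sum_it_i\iota_{\epsilon_i}$ and vectors anticommute with the $\eta_e$. An element of $\eta_FK^F\otimes\ext^k\bbC^n$ of polynomial degree $m$ is given the bidegree $(|F|+m,\,k+m)$. Both $\delta$ and $\partial$ then have bidegree $(1,0)$.

\begin{theorem}\label{thm.koszul}
The cohomology of $\calK(G)$ in bidegree $(i,j)$ is the $\fS_n$-module $H^{i,j}(G)$.
\end{theorem}
\proof
An element of $K^F\otimes\ext\bbC^n$ is a function on $\fS_n$. Apply $w^{-1}$ to the exterior factor of its value at $w$. This identifies the space with
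\begin{equation}\label{eqn.model}
\{\phi:\fS_n\to R_F\otimes\ext\bbC^n\mid\phi(w\tau)=\tau^{-1}\phi(w)\hbox{ for }\tau\in\fS_F\}.
\end{equation}
In this model $\fS_n$ acts by left translation, $\delta$ is given by~\eqref{eqn.av} and~\eqref{eqn.delta}, and $\partial$ is the odd derivation with $\partial\xi=x_\xi$.

The map $\xi\mapsto x_\xi$ kills $V_F$ and identifies $U_F$ with the linear forms in $R_F$. Hence in
$$R_F\otimes\ext\bbC^n=(R_F\otimes\ext U_F)\otimes\ext V_F$$
the first factor is the Koszul resolution of $\bbC$, and $\partial$ vanishes on the second. Taking $\fS_F$-equivariant functions is exact. So $\calM_F$, with zero differential, includes quasi-isomorphically into~\eqref{eqn.model} with differential $\partial$.

These inclusions commute with $\delta$. They make $\bigoplus_F\eta_F\calM_F$ a subcomplex of $\calK(G)$, and the finite filtration by $|F|$ shows that its inclusion is a quasi-isomorphism.
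\qed

\subsection{The vertex operators}
Multiplying the values of a function by $x_v$ commutes with $\delta$, with $S$, and with $\fS_n$. By Theorem~\ref{thm.koszul}, it induces an $\fS_n$-equivariant map $H^{i,j}(G)\to H^{i+1,j+1}(G)$. These maps commute with one another.

\begin{defn}
The {\em vertex operators} of $G$ are these maps, and their transposes on $H_*(G)$. We write $\fh(G)$ for their linear span.
\end{defn}

Up to isomorphism, the pair $(H_*(G),\fh(G))$ depends neither on the numbering of the vertices nor on the order of the edges.

We compute the operators on the sign-isotypic part in low degrees. Let $\bbC^E$ have basis $u_e$. The {\em tension} of $\xi\in\bbC^n$ is the vector $\sum_e\langle\xi,\alpha_e\rangle u_e$. In the polynomial ring $\mathrm{Sym}(\bbC^E)$, put
$$r_e=\sum_fc_{ef}u_f,\qquad Q_e=u_er_e,\qquad \calQ(G)=\mathrm{span}\{Q_e\mid e\in E\}.$$
Thus $r_e$ is the tension of $\alpha_e$. The $Q_e$ are linearly independent, since only $Q_e$ involves $u_e^2$. Let $a=\sum a_eu_e$ and $b=\sum b_eu_e$. Comparing coefficients shows that $ab\in\calQ(G)$ if and only if
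\begin{equation}\label{eqn.null}
a_eb_f+a_fb_e=\tfrac12c_{ef}(a_eb_e+a_fb_f)\qquad\hbox{for all }e\ne f,
\end{equation}
and that in this case $ab=\frac12\sum_ea_eb_eQ_e$.

\begin{prop}\label{prop.low}
The sign-isotypic part of $H^{0,0}(G)$ is spanned by a class $1$, and that of $H^{1,1}(G)$ is $\bbC^E$. Let $b$ be the tension of $\xi$. Then $x_\xi\cdot1=-\frac12b$, and for $a\in\bbC^E$,
$$x_\xi\cdot a=0\quad\hbox{if and only if}\quad ab\in\calQ(G).$$
\end{prop}
\proof
A sign-isotypic function in~\eqref{eqn.model} is determined by its value at the identity. That value is an arbitrary element of $R_F\otimes\ext U_F\otimes\ext^{\mathrm{top}}V_F$. On these values, $\Av_{F'}$ becomes the projection onto $\ext U_{F'}\otimes\ext^{\mathrm{top}}V_{F'}$.

So the sign part of the subcomplex $\bigoplus\eta_F\calM_F$ has one basis element for each $F$, in bidegree $(|F|,\dim V_F)$. Since $G$ is simple, the elements with $|F|\le2$ are
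$$1,\qquad u_e=\eta_e\alpha_e,\qquad u_{ef}=u_{fe}=\eta_e\alpha_e\,\eta_f\alpha_f,$$
in bidegrees $(0,0)$, $(1,1)$ and $(2,2)$. For reasons of degree, $1$ and the $u_e$ are cocycles, and the subcomplex has no nonzero coboundaries in these three bidegrees.

In $\calK(G)$ we have $(\delta+\partial)\xi=\frac12\sum_eb_eu_e+x_\xi$, which gives $x_\xi\cdot1=-\frac12b$.

Next fix $e$, and write $\xi'=\xi-\frac12b_e\alpha_e$ for the projection of $\xi$ to $U_{\{e\}}$. Then $\partial(\xi'u_e)=x_\xi u_e$. For $f\ne e$, the projection $\alpha_f'=\alpha_f-\frac12c_{ef}\alpha_e$ spans the orthogonal complement of $U_{\{e,f\}}$ in $U_{\{e\}}$. So the coefficient of $u_{ef}$ in $\delta(\xi'u_e)$ is $\langle\xi',\alpha'_f\rangle/\langle\alpha'_f,\alpha'_f\rangle$. Therefore, in cohomology,
\begin{equation}\label{eqn.action}
x_\xi\cdot u_e=-\sum_{f\ne e}\frac{b_f-\frac12c_{ef}b_e}{2-\frac12c_{ef}^2}\;u_{ef}.
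\end{equation}
The denominator is symmetric in $e$ and $f$. Hence the coefficient of $u_{ef}$ in $x_\xi\cdot a$ vanishes exactly when~\eqref{eqn.null} holds for $e$ and $f$.
\qed

\begin{example}
Orient the edges $1,2,3$ of $K_3$ cyclically. The tensions are the vectors with $b_1+b_2+b_3=0$. The sign part of $H^{2,2}(K_3)$ is the plane spanned by the differences of $u_{12},u_{13},u_{23}$, and~\eqref{eqn.action} reads $x_\xi\cdot u_1=-\frac13(b_2-b_3)(u_{12}-u_{13})$. The multiplicities $1,3,2$ of the sign module agree with~\cite{SY}.
\end{example}

\section{The homology of a tree is an algebra}\label{sec.algebra}
\subsection{The face ring}
Let $T$ be a tree. The {\em Coxeter-like complex} $\Delta_T$ of~\cite{BR} has a vertex $(e,I)$ for each edge $e$ and each $I\subseteq\{1,\ldots,n\}$ with $|I|=|A_e|$. Its facets are the sets $\{(e,wA_e)\mid e\in E\}$ for $w\in\fS_n$.

Each component of a spanning subgraph $F$ is an intersection of sets $A_e$ and their complements, with $e\notin F$. Conversely, each such $A_e$ is a union of components. So the faces that use exactly the edges outside $F$ correspond to the cosets $w\fS_F$.

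Let $N$ be the Stanley--Reisner ring of $\Delta_T$. It is the polynomial ring in variables $y_{e,I}$, modulo the monomials whose support is not a face. Consider the differential graded algebra
$$N\otimes\ext V_E,\qquad \partial=\sum_{(e,I)}y_{e,I}\,\iota_{\one_I}.$$
The group $\fS_n$ acts on it by automorphisms.

\begin{defn}
The algebra $\calA(T)$ is the homology of $N\otimes\ext V_E$. Its part of exterior degree $k$ and total degree $m$ is $\calA_{k,m}(T)$.
\end{defn}

Reversing an edge replaces each $I$ by its complement, and this is compensated by changing the sign of $y_{e,I}$. So $\calA(T)$ does not depend on the orientation.

\begin{theorem}\label{thm.algebra}
For every tree $T$ there are isomorphisms of $\fS_n$-modules
$$H_{i,j}(T)\otimes\sgn\cong\calA_{i-j,\;n-1-j}(T).$$
\end{theorem}
\proof
For a face $\sigma$, let $y_\sigma$ be the product of its variables. Let $\sigma^\perp\subseteq V_E$ be the subspace orthogonal to $\one_I$ for all $(e,I)\in\sigma$. If $\sigma$ corresponds to $w\fS_F$, then $\sigma^\perp=wV_F$ by~\eqref{eqn.dual}.

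Contraction with a vertex of $\sigma$ kills $\ext\sigma^\perp$. Contraction with another vertex $\rho$ maps it into $\ext(\sigma\cup\rho)^\perp$. Hence
$$B=\bigoplus_\sigma y_\sigma\otimes\ext\sigma^\perp$$
is a subcomplex.

Filter $N$ by the size of the support of a monomial. The associated graded complex is the direct sum, over the faces $\sigma$, of the complexes $y_\sigma\bbC[y_\rho\mid\rho\in\sigma]\otimes\ext V_E$. The vertices of $\sigma$ give linearly independent functionals on $V_E$, so this summand has homology $y_\sigma\otimes\ext\sigma^\perp$. Thus the inclusion of $B$ is a quasi-isomorphism.

An element of $B$ supported on the cosets of $\fS_F$ assigns to $w\fS_F$ an element of $\ext(wV_F)$. Applying $w^{-1}$ turns it into an element of $\calM_F$. In these terms $B=\bigoplus_F\calM_F$, and the component $\calM_F\to\calM_{F-e}$ of $\partial$ is $\phi\mapsto\iota_{\varpi_e}\phi$.

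It remains to compare this differential with $d$. Let $\Omega_F$ be the ordered wedge product of the $\alpha_e$ with $e\in F$. For $\beta=\beta_1\wedge\cdots\wedge\beta_j$, put
$$\star_F\beta=\iota_{\beta_1}\cdots\iota_{\beta_j}\Omega_F.$$
This depends only on $\pi_F\beta$, and it gives an isomorphism $\ext^jV_F\to\ext^{|F|-j}V_F$. For $\tau\in\fS_F$ we have $\star_F(\tau\beta)=\sgn(\tau)\,\tau(\star_F\beta)$. So
$$(\Phi\phi)(w)=\sgn(w)\star_F\phi(w)$$
defines an isomorphism $\calM_F\otimes\sgn\to\calM_F$.

By~\eqref{eqn.dual}, $\iota_{\varpi_e}\Omega_F=(-1)^k\Omega_{F-e}$, where $k$ counts the edges of $F$ before $e$. Therefore
$$\iota_{\varpi_e}\star_F\beta=(-1)^{j+k}\star_{F-e}\pi_{F-e}\beta,$$
which says that $\partial\Phi=(-1)^j\Phi d$ in degree $j$. Finally, if $|F|=i$, then $\Phi$ sends degree $j$ to exterior degree $i-j$ and polynomial degree $n-1-i$.
\qed

\begin{remark}
The vectors $\one_I$ of a facet form a basis of $\bbZ^n/\bbZ\one$. So $\calA(T)$ is the cohomology ring of a toric space, namely the quotient of the moment-angle complex of $\Delta_T$ by a freely acting torus~\cite{BP,Fr}. We will not use this.
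\end{remark}

\subsection{The invariant subalgebra}
\begin{prop}\label{prop.invariants}
The space $\calA_{0,1}(T)^{\fS_n}$ can be identified with $\bbC^E$ so that the kernel of the multiplication $\mathrm{Sym}^2\bbC^E\to\calA_{0,2}(T)$ is $\calQ(T)$.
\end{prop}
\proof
Put $y_e=\sum_Iy_{e,I}$. The group $\fS_n$ is transitive on the faces that use a given set of edges, and no face uses an edge twice. So $N^{\fS_n}$ is the polynomial ring in the $y_e$.

The algebra $\calA_{0,*}(T)$ is $N/\partial(N\otimes V_E)$, and taking invariants is exact. There are no invariant relations of degree one, because $V_E^{\fS_n}=0$.

The stabilizer of $y_{e,I}$ fixes a single line in $V_E$, spanned by the projection $\bar\one_I$ of $\one_I$. So the invariant relations of degree two are spanned by the elements
$$\partial\Big(\sum_Iy_{e,I}\otimes\bar\one_I\Big)=\sum_{I}\sum_{(f,J)}\langle\bar\one_I,\one_J\rangle\,y_{e,I}\,y_{f,J}=y_e\sum_f\langle\varpi_e,\varpi_f\rangle\,y_f .$$
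The last step holds because $y_{e,I}y_{f,J}\ne0$ only if $(I,J)=(wA_e,wA_f)$ for some $w$.

Take as basis $u_e=\sum_f\langle\varpi_e,\varpi_f\rangle y_f$. Then $y_e=r_e$ by~\eqref{eqn.dual}, and the displayed relation is $Q_e$.
\qed

\section{Recovering the graph}\label{sec.complete}
\subsection{Null pairs}
Propositions~\ref{prop.low} and~\ref{prop.invariants} lead to the same question: which elements of $\calQ(G)$ are products of two linear forms?

\begin{defn}
A {\em null pair} $\{a,b\}$ of $G$ is an unordered pair of lines $\bbC a,\bbC b$ in $\bbC^E$, possibly equal, such that $ab\in\calQ(G)$ and at least one of $a,b$ is a tension.
\end{defn}

Each edge gives a null pair $\{u_e,r_e\}$. There is one more evident source. Call two edges $e,f$ {\em twins} if they join the same vertex $v$ to leaves. Orient them away from $v$, and let $\theta_v$ be the tension of $\epsilon_v$. Then $r_e=u_e+\theta_v$ and $r_f=u_f+\theta_v$, so
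\begin{equation}\label{eqn.twin}
Q_e-Q_f=(u_e-u_f)(u_e+u_f+\theta_v).
\end{equation}
The first factor is the tension $r_e-r_f$, so the two factors form a null pair.

Now fix any null pair $\{a,b\}$. Give $\bbC^2$ the nondegenerate form $[(x,y),(x',y')]=xy'+x'y$, and put
$$\bv_e=(a_e,b_e),\qquad \nu_e=[\bv_e,\bv_e],\qquad D=\{e\mid\nu_e\ne0\}.$$
We have $ab=\frac14\sum_{e\in D}\nu_eQ_e$, so $D$ is not empty. Condition~\eqref{eqn.null} becomes
\begin{equation}\label{eqn.gram}
4[\bv_e,\bv_f]=c_{ef}(\nu_e+\nu_f)\qquad\hbox{for }e\ne f.
\end{equation}
In particular, disjoint edges have orthogonal vectors. Reversing an edge only changes the sign of its vector and of its row and column in $C$, so we may reorient edges whenever convenient.

\begin{lemma}\label{lem.disjoint}\
\begin{enumerate}
\item[(a)] An edge with vector zero meets no edge of $D$. No three edges of $D$ have proportional vectors.
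\item[(b)] Let $e,f\in D$ be disjoint, and call another edge {\em special} if it meets exactly one of them. Each of $e,f$ is met by at most one special edge. Every further edge in a component containing $e$ or $f$ meets both $e$ and $f$.
\item[(c)] If $G$ is connected and $D$ contains two disjoint edges, then $n\le5$.
\end{enumerate}
\end{lemma}
\proof
(a) Let $g\in D$, and let $h\ne g$ have $\bv_h=\lambda\bv_g$. Then~\eqref{eqn.gram} gives $4\lambda=c_{gh}(1+\lambda^2)$. So $\lambda=0$ if $g$ and $h$ are disjoint, and $\lambda=\pm(2+\sqrt3)^{\pm1}$ if they meet. The ratio of two numbers of this last form is not of that form. Both statements follow.

(b) The vectors $\bv_e,\bv_f$ are an orthogonal basis. So an edge disjoint from both $e$ and $f$ has vector zero. If a special edge $g$ meets $e$, then $\bv_g$ is a multiple of $\bv_e$. By (a) this multiple is nonzero, so $g\in D$, and there is at most one such $g$. The same holds for $f$.

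Let $W$ be the set of endpoints of $e$, $f$ and the special edges. Every vertex of $W$ lies on an edge of $D$. By (a), an edge with an endpoint in $W$ has nonzero vector. So it is $e$ or $f$, or is special, or meets both $e$ and $f$. In each case both of its endpoints lie in $W$. Thus $W$ is a union of components, and (b) follows.

(c) By (b) we have $n\le6$. Suppose $n=6$. Then there are special edges $g$ and $g'$, meeting $e$ and $f$ respectively, and their outer endpoints are distinct. Since $G$ is connected, some edge $h$ meets both $e$ and $f$, and $\bv_h\ne0$.

If $h$ were disjoint from $g$, then $\bv_h$ would be a nonzero multiple of $\bv_f$, and the edges $f,g',h$ would violate (a). So $e,g,h$ share a vertex. Orient them away from it. Then $\bv_g=\lambda\bv_e$ with $1+\lambda^2=4\lambda$, and~\eqref{eqn.gram} gives
$$4[\bv_h,\bv_e]=\nu_h+\nu_e,\qquad 4\lambda[\bv_h,\bv_e]=\nu_h+\lambda^2\nu_e.$$
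Hence $\nu_h=\lambda\nu_e\ne0$, and
$$\frac{[\bv_h,\bv_e]^2}{\nu_e}=\frac{(1+\lambda)^2}{16}\,\nu_e=\frac38\,\nu_h .$$
By symmetry the same holds with $f$ in place of $e$. Expanding $\bv_h$ in the orthogonal basis $\bv_e,\bv_f$ gives $\nu_h=\frac38\nu_h+\frac38\nu_h$, a contradiction.
\qed

\begin{lemma}\label{lem.classify}
Let $G$ be connected with $n\ge6$, or let $G$ be the bowtie. Then the null pairs of $G$ are the pairs $\{u_e,r_e\}$ and the pairs~\eqref{eqn.twin} given by twins.
\end{lemma}
\proof
Any two edges of $D$ meet. For $n\ge6$ this is Lemma~\ref{lem.disjoint}(c). In the bowtie, any two disjoint edges miss a vertex that is joined to both ends of one of them, so it follows from Lemma~\ref{lem.disjoint}(b).

If $D=\{e\}$, then $ab$ is a multiple of $u_er_e$ and we are done. So assume $|D|\ge2$.

We claim that an edge $g$ that meets one edge of $D$ meets every other edge of $D$. This is known for $g\in D$. If $g\notin D$, then $\bv_g$ is a nonzero isotropic vector, so its orthogonal complement is its own span. Hence $[\bv_g,\bv_f]\ne0$ for all $f\in D$, which proves the claim.

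Take two edges $e=vv'$ and $f=vv''$ of $D$. By the claim, the only other edge that can contain $v'$ or $v''$ is $g=v'v''$. Suppose $g$ is present. As $G$ is connected and $n>3$, there is another edge $h$ at $v$, and it is disjoint from $g$. By the claim, neither $g$ nor $h$ is in $D$. So $\bv_g$ and $\bv_h$ are nonzero, isotropic and orthogonal, and therefore proportional. Then~\eqref{eqn.gram} gives $c_{ge}/c_{gf}=c_{he}/c_{hf}$. But with $e$ and $f$ oriented away from $v$, these two ratios are $-1$ and $1$. So $g$ is absent, and $v',v''$ are leaves.

Thus $D$ consists of edges from one vertex $v$ to leaves. Orient them away from $v$. Then
$$4ab=\sum_{e\in D}\nu_eu_e^2+\theta_v\sum_{e\in D}\nu_eu_e .$$
The left side has rank at most $2$, and the right side has rank at least $|D|-2$. So $|D|\le4$. If $D$ contained every edge at $v$, then $G$ would be a star with at most five vertices, which is excluded. Hence $\theta_v$ is linearly independent of the $u_e$ with $e\in D$.

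The right side has degree one in $\theta_v$. So it factors only if $\sum\nu_eu_e$ divides $\sum\nu_eu_e^2$. This forces $D=\{e,f\}$ and $\nu_e+\nu_f=0$, which is the case~\eqref{eqn.twin}.
\qed

\subsection{From null pairs to the line graph}
\begin{prop}\label{prop.rigid}
Let $G$ and $G'$ be connected graphs with $n\ge6$ vertices each. If a linear isomorphism $\Psi:\bbC^E\to\bbC^{E'}$ maps the null pairs of $G$ onto those of $G'$, then $G\cong G'$.
\end{prop}
\proof
By Lemma~\ref{lem.classify}, the number of null pairs is $|E|$ plus the number of pairs of twins. A graph is a star exactly when any two of its edges are twins. So if one of the graphs is a star, then so is the other. Assume that neither is.

{\em Step 1: the pairs $\{u_e,r_e\}$ can be recognized.}
A null pair $\{a,b\}$ determines the bivector $a\wedge b$ up to a scalar. Put $\omega_e=u_e\wedge r_e$. For twins $e,f$, the pair~\eqref{eqn.twin} has bivector $\omega_e-\omega_f+2u_e\wedge u_f$. A linear relation among all these bivectors can therefore be written as
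$$\sum_e\gamma_e\omega_e+2\sum_{\{e,f\}\ \mathrm{twins}}\gamma_{ef}\,u_e\wedge u_f=0,$$
where $\gamma_{ef}$ is the coefficient of the twin pair in the original relation.

The coefficient of $u_e\wedge u_f$ in the first sum is $c_{ef}(\gamma_e-\gamma_f)$. So $\gamma_e=\gamma_f$ whenever $e$ and $f$ meet and are not twins. Since $G$ is connected and is not a star, any two twins meet a common edge that has no twin. So all the $\gamma_e$ are equal, and then every $\gamma_{ef}$ vanishes.

Thus, up to a scalar, the only relation is $\sum_e\omega_e=0$. The null pairs that occur in it are exactly the pairs $\{u_e,r_e\}$. The same holds for $G'$. So we may identify $E$ with $E'$ in such a way that $\Psi$ maps $\{u_e,r_e\}$ to $\{u_e',r_e'\}$ for every $e$.

{\em Step 2: $u_e$ can be told from $r_e$.}
Let $J$ be the set of edges for which $\Psi r_e$ is proportional to $u'_e$, and let $L=E\setminus J$. Put
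$$(a^e,b^e)=(r_e,u_e)\ \hbox{ for }e\in J,\qquad (a^e,b^e)=(u_e,r_e)\ \hbox{ for }e\in L.$$
Then $u'_e=\lambda_e\Psi a^e$ and $r'_e=\mu_e\Psi b^e$ for nonzero scalars $\lambda_e,\mu_e$. The $a^e$ form a basis, so the principal submatrix $C_{JJ}$ is invertible and hence positive definite.

Write $b^e=\sum_fM_{ef}a^f$. Solving the equations $r=Cu$ gives
$$M=\begin{pmatrix}C_{JJ}^{-1}&-Y\\ Y^{\mathsf T}&C_{LL}-C_{LJ}C_{JJ}^{-1}C_{JL}\end{pmatrix},\qquad Y=C_{JJ}^{-1}C_{JL}.$$
This matrix is real, and its two diagonal blocks are positive semidefinite. On the other hand, $M_{ef}=\mu_e^{-1}c'_{ef}\lambda_f$. So the diagonal entries of $M$ are nonzero, hence positive, and
\begin{equation}\label{eqn.cosine}
\frac{M_{ef}M_{fe}}{M_{ee}M_{ff}}=\frac{(c'_{ef})^2}{4}\ge0 .
\end{equation}
For $e\in J$ and $f\in L$, the numerator on the left is $-Y_{ef}^2$. Hence $Y=0$, and so $C_{JL}=0$. Since $G$ is connected, $J$ is either empty or all of $E$.

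If $J=E$, then $C$ is invertible, so $G$ is a tree and $M=C^{-1}$ has no zero entry. By~\eqref{eqn.cosine}, any two edges of $G'$ meet. Then $G'$ is a star, contrary to our assumption.

So $J$ is empty and $M=C$. By~\eqref{eqn.cosine}, two edges meet in $G$ if and only if they meet in $G'$. Whitney's theorem gives $G\cong G'$.
\qed

\subsection{The main theorems}
\begin{theorem}\label{thm.trees}
Let $T$ and $T'$ be trees with $n$ vertices. Then $T\cong T'$ if and only if $\calA(T)\cong\calA(T')$ as bigraded algebras with $\fS_n$-action. For $n\ge6$, the graded subalgebra $\calA_{0,*}(T)^{\fS_n}$ already determines $T$.
\end{theorem}
\proof
For a tree, every vector of $\bbC^E$ is a tension. So by Proposition~\ref{prop.invariants}, the null pairs are the pairs of lines in $\calA_{0,1}(T)^{\fS_n}$ whose product is zero. For $n\ge6$, apply Proposition~\ref{prop.rigid}. For $n\le5$, the algebra determines $X_T$ by Theorem~\ref{thm.algebra}, and $X_T$ determines $T$.
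\qed

\begin{theorem}\label{thm.graphs}
Let $G$ and $G'$ be simple graphs with $n$ vertices. Then $G\cong G'$ if and only if there is an isomorphism of bigraded $\fS_n$-modules $H_*(G)\to H_*(G')$ that conjugates $\fh(G)$ onto $\fh(G')$.
\end{theorem}
\proof
Suppose such an isomorphism exists. Then $X_G=X_{G'}$. Passing to cohomology and applying Proposition~\ref{prop.low}, we also obtain an isomorphism $\Psi:\bbC^E\to\bbC^{E'}$ that preserves tensions and null pairs.

We first match up the components. Call a component {\em tiny} if it has at most two edges. If the set $D$ of a null pair has edges in more than one component, then all those components are tiny, by Lemma~\ref{lem.disjoint}(b). So every null pair is supported on one component, or on the union of the tiny components.

Consider the direct sum decompositions of $\bbC^E$ in which both lines of each null pair lie in one summand. Because of the pairs $\{u_e,r_e\}$, each summand has the form $\bbC^{E_0}$, where $E_0$ is the edge set of a union of components. So there is a unique finest such decomposition, and $\Psi$ respects it. By the previous paragraph, each component that is not tiny gives one of its summands. The other summands are unions of tiny components.

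The two kinds of summand are distinguished by null pairs of the form $\{a,a\}$. A tiny component with an edge has one: for $K_2$ we have $Q_e=2u_e^2$, and for a path with two edges, $\calQ$ is a pencil of binary quadrics and so contains a square. Conversely, for a pair $\{a,a\}$ all nonzero vectors $\bv_e$ are proportional and non-isotropic. Lemma~\ref{lem.disjoint}(a) then shows that its support consists of whole components with at most two edges in total.

Thus $\Psi$ matches the components of $G$ and $G'$ that are not tiny, preserving their tensions and null pairs. Matched components have the same number of edges. They also have the same number of vertices, since this is one more than the dimension of the space of tensions. By Proposition~\ref{prop.rigid}, matched components with at least six vertices are isomorphic.

It remains to treat components with at most five vertices. For a connected graph $\Gamma$ with $k$ vertices, $X_\Gamma$ is a nonzero multiple of $p_k$ plus a polynomial in $p_1,\ldots,p_{k-1}$, and its coefficient of $p_1^k$ is $1$~\cite{St}. So $X_\Gamma$ is irreducible. By unique factorization, $X_G$ determines the multiset of the functions $X_\Gamma$ of the components of $G$. Hence $G$ and $G'$ have equally many components of each isomorphism type with at most five vertices, except that bowties might be traded for kites.

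To rule this out, count the components with five vertices and six edges that have no null pair consisting of two tensions. This count is preserved by $\Psi$. The vector $u_e$ is a tension exactly when $e$ is a bridge. So the kite is not counted, while the bowtie is counted by Lemma~\ref{lem.classify}. Therefore $G$ and $G'$ have equally many bowties, and $G\cong G'$.
\qed

\section{The chromatic quasisymmetric function}\label{sec.quasi}
A graph is a {\em natural unit interval graph} if, whenever $vv'$ is an edge with $v<v'$, the vertices $v,v+1,\ldots,v'$ form a clique. Its {\em chromatic quasisymmetric function}~\cite{SW} is
$$X_G(q)=\sum_\gamma q^{\mathrm{asc}(\gamma)}z_{\gamma(1)}\cdots z_{\gamma(n)}.$$
The sum is over proper colourings, and $\mathrm{asc}(\gamma)$ counts the edges $vv'$ with $v<v'$ and $\gamma(v)<\gamma(v')$.

We quote two results. Tymoczko~\cite{Ty} identified the torus-equivariant cohomology of the regular semisimple Hessenberg variety of $G$ with the module of functions $\psi:\fS_n\to S$ such that
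\begin{equation}\label{eqn.gkm}
\psi(w)\equiv\psi\big(w\cdot(v\,v')\big)\pmod{t_{w(v)}-t_{w(v')}}\qquad\hbox{for all }w\hbox{ and all }vv'\in E.
\end{equation}
The group $\fS_n$ acts on it by $(s\psi)(w)=s\big(\psi(s^{-1}w)\big)$, and reducing modulo $t_1,\ldots,t_n$ gives the ordinary cohomology. Brosnan and Chow~\cite{BC} and Guay-Paquet~\cite{GP} proved that this ordinary cohomology, twisted by $\sgn$, has graded Frobenius characteristic $X_G(q)$.

\begin{prop}
For every graph, $\bbH^0(G)\otimes\sgn$ is the module defined by~\eqref{eqn.gkm}. In particular, for a natural unit interval graph,
$$X_G(q)=\sum_jq^j\,\ch\big(\bbH^0(G)\otimes_S\bbC\big)_j .$$
\end{prop}
\proof
By definition, $\bbH^0(G)$ consists of the functions $\phi:\fS_n\to R$ such that $x_v-x_{v'}$ divides $\phi(w)+\phi(w\cdot(v\,v'))$ for all $w$ and all edges $vv'$. Let $\psi(w)$ be $\sgn(w)\phi(w)$ with each $x_v$ replaced by $t_{w(v)}$. The substitutions for $w$ and for $w\cdot(v\,v')$ agree modulo $t_{w(v)}-t_{w(v')}$, so the condition on $\phi$ becomes~\eqref{eqn.gkm}. The map $\phi\mapsto\psi$ is $S$-linear, and it intertwines the two actions of $s\in\fS_n$ up to the factor $\sgn(s)$.
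\qed

So the one complex $K(G)$ yields both deformations of $X_G$. Setting the $t_i$ to zero in the derived sense gives the homology of~\cite{SY}. Setting them to zero in $\bbH^0(G)$ gives the function of~\cite{SW}, with no use of an ordering of the vertices.

\section{Examples}\label{sec.examples}
\subsection{Paths}
For the path $P_n$, the complex $\Delta_T$ is the Coxeter complex of $\fS_n$, and the vectors $\one_I$ span the rays of the braid fan. So $\calA(P_n)$ is the cohomology ring of the permutohedral variety, and $H_{i,j}(P_n)=0$ for $i\ne j$. The Betti numbers $1,4,1$ and $1,11,11,1$ for $n=3,4$ agree with the tables in~\cite{SY}. The quadrics
$$Q_k=u_k(2u_k-u_{k-1}-u_{k+1}),\qquad u_0=u_n=0,$$
are those that present the cohomology of the Peterson variety~\cite{HHM}.

\subsection{The star on four vertices}
Here $\Delta_T$ is a torus with $12$ vertices, $36$ edges and $24$ triangles. The spaces $\calA_{0,m}(T)$ have dimensions $1,9,15,1$. The only other nonzero piece is $\calA_{1,3}(T)$, which corresponds to $H_{1,0}(T)=\calS^{22}$.

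The table for this graph in the arXiv version of~\cite{SY} lists one more copy of $\calS^{22}$ in each of $H_{1,1}$ and $H_{2,1}$. These two copies cancel, as the following computation shows.

Orient the edges $1,2,3$ away from the centre. Their transpositions act on $\calS^{22}$ as the reflections in three roots $\beta_1,\beta_2,\beta_3$ with $\langle\beta_e,\beta_f\rangle=-1$ for $e\ne f$. For $e<f$, let $\psi_{ef}:\calS^{22}\to V_{\{e,f\}}$ be the equivariant isometry with $\beta_e\mapsto\alpha_e$ and $\beta_f\mapsto-\alpha_f$. Let $\psi_e=\frac12\langle\,\cdot\,,\beta_e\rangle\alpha_e$. By Frobenius reciprocity, these maps are bases for the multiplicity spaces of $\calS^{22}$ in the chain modules of bidegrees $(2,1)$ and $(1,1)$. We have $d\psi_{ef}=-\psi_e-\psi_f$. This matrix has determinant $\pm2$, so it is invertible.

\end{document}
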